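# Autoequivalences and moduli spaces of point-like complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer, Craw and Zhang constructed nef divisors on moduli spaces of compactly supported stable complexes, with a view to realising birational models as such moduli spaces. We give a criterion, valid in every dimension $n$, for an $n$-dimensional fine moduli space on a Calabi–Yau $n$-fold to be smooth and derived equivalent to it. This happens exactly when an ample class on the moduli space is induced by an autoequivalence. The criterion removes the bound on fibre dimensions from the theorem of Bridgeland–King–Reid. We also prove that a birational moduli space contains every crepant divisor, and that its normalisation is smooth wherever it is crepant. Finally, we construct a flop between smooth fourfolds that admits no tilting object and whose base has no noncommutative crepant resolution.

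## 1. Introduction

### 1.1. Motivation

Craw and Ishii [CI04] showed that every projective crepant resolution of an abelian Gorenstein quotient of $\mathbb C^3$ is a moduli space of stable modules. Bayer, Craw and Zhang [BCZ17] suggest that this should extend much further once stable modules are replaced by Bridgeland-stable complexes with compact support.

Two tools drive the theory in dimension three. Tilting bundles provide the moduli spaces. The theorem of Bridgeland–King–Reid [BKR01] then shows that these spaces are smooth and have the expected derived category. That theorem requires the moduli space $M$, lying over the singularity $Z$, to satisfy $\dim M\times_ZM\le n+1$. For $n\ge4$ this fails as soon as a divisor is contracted to a point.

This paper examines both tools in higher dimension. The dimension bound can be replaced by a necessary and sufficient condition. Tilting bundles, in contrast, can fail to exist even for flops of smooth fourfolds.

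### 1.2. The main result

Let $Y$ be a smooth connected complex variety of dimension $n$ that is projective over an affine variety. Let $G$ be a finite group, possibly trivial, that acts faithfully on $Y$ and preserves a nowhere vanishing $n$-form $\Omega$. Put
$$R=H^0(Y,\mathcal O_Y)^G,\qquad Z=\operatorname{Spec}R,$$
and write $D(Y)$ for the bounded derived category of $G$-equivariant coherent sheaves.

Fix a stability condition $\sigma$ for compact support, and suppose that the $\sigma$-stable objects of a given class $\mathbf v$ and phase have a fine moduli space. A *moduli variety* is an $n$-dimensional closed subvariety $M$ of this space, projective over $Z$, whose universal family $\mathcal E$ is supported on $Y\times_ZM$. We do not assume that $M$ is normal.

We say that an integral autoequivalence $\Psi$ of $D(Y)$ *fixes* $M$ if $\Psi(\mathcal E_m)\cong\mathcal E_m$ for every closed point $m\in M$. Such an autoequivalence acts on the universal family by tensoring with a line bundle $L_\Psi\in\operatorname{Pic}(M)$; see Lemma 2.2.1.

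**Theorem 1.2.1.** *Let $M$ be a moduli variety and let $\Psi$ fix $M$. Assume that $L_\Psi$ is semiample, and that the contraction $g\colon M\to M_0$ over $Z$ which it defines satisfies*
$$\dim M\times_{M_0}M\le n+1 .$$
*Then $M$ is smooth with trivial canonical bundle, it is a connected component of the moduli space, and $\Phi_{\mathcal E}\colon D(M)\to D(Y)$ is an equivalence.*

For $\Psi=\mathrm{id}$ this is the criterion of [BKR01]. At the other extreme, the hypothesis on dimensions is automatic.

**Corollary 1.2.2.** *For a moduli variety $M$, the following are equivalent:*

(i) *$M$ is smooth and $\Phi_{\mathcal E}$ is an equivalence;*

(ii) *some integral autoequivalence $\Psi$ fixes $M$ and has $L_\Psi$ ample.*

The nef divisor of [BCZ17] is the imaginary part of a complex divisor class on $M$. The autoequivalence $\Psi$ translates the real part of this class by $L_\Psi$ (Remark 2.2.2). Thus (ii) says that the moduli problem is periodic in an ample direction of the $B$-field.

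### 1.3. Crepant birational models

Suppose now that $Y/G\to Z$ is birational. Then $Z$ has Gorenstein canonical singularities, and $\Omega$ generates $\omega_Z$. In this case there is a version of the criterion that needs no moduli space.

**Theorem 1.3.1.** *Let $M\to Z$ be a projective crepant resolution and let $L$ be an ample line bundle on $M$. There is an $R$-linear exact equivalence $D(M)\cong D(Y)$ if and only if there are an object $E\in D(Y)$ and an $R$-linear exact autoequivalence $\Psi$ of $D(Y)$ such that*

(i) *$\operatorname{Hom}^i(E,\Psi^kE)=0$ for $i\ne0$ and $k\ge0$; and*

(ii) *$\bigoplus_{k\ge0}\operatorname{Hom}(E,\Psi^kE)\cong\bigoplus_{k\ge0}H^0(M,L^k)$ as graded $R$-algebras.*

The objects $\Psi^kE$ are not assumed to generate $D(Y)$ or to form an ample sequence. The next result requires no autoequivalence.

**Theorem 1.3.2.** *Let $M$ be a moduli variety such that $M\to Z$ is birational.*

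(i) *The centre on $M$ of every crepant divisor over $Z$ is a divisor.*

(ii) *The normalisation of $M$ is smooth at every point that lies on no divisor of positive discrepancy over $Z$.*

In particular, a singular crepant partial resolution is never the normalisation of a moduli variety.

### 1.4. Comparison with $\theta$-stability

For $Y=\mathbb C^n$ and $G\subset \mathrm{SL}_n(\mathbb C)$, Theorems 1.2.1 and 1.3.2 apply to the birational component of the moduli space of $\theta$-stable $G$-constellations, for any generic $\theta$. Tilting bundles lead similarly to moduli spaces of $\theta$-stable modules [BCZ17, Section 7].

For threefold flopping contractions over an affine base, tilting bundles always exist by Van den Bergh [VdB04]. This is false one dimension higher.

**Theorem 1.4.1.** *There is a small projective resolution $f\colon X\to Z$ of an affine terminal hypersurface fourfold with the following properties:*

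(i) *the flop of $f$ is smooth;*

(ii) *$X$ has no tilting object;*

(iii) *$Z$ has no noncommutative crepant resolution.*

The example is given by explicit equations in Section 5.

### 1.5. Additional background and outlook

Bondal–Orlov [BO02] and Kawamata [Kaw02] conjectured that flops between smooth varieties induce derived equivalences. Bridgeland [Bri02] proved this for threefolds. Recent results in higher dimension treat special classes, such as simple $K$-equivalences [Roof26] and varieties of generalised Kummer type [DWZ26]. The theorem of Craw–Ishii was extended to all finite subgroups of $\mathrm{SL}_3(\mathbb C)$ by Yamagishi [Yam22].

We do not prove the flop conjecture or the derived McKay correspondence. Corollary 1.2.2 and Theorem 1.3.1 reduce the local form of these problems to the construction of a single autoequivalence, and we have no general construction of it.

Our arguments build on the following earlier ideas.

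- Once the objects $\mathcal E_m$ are known to be pairwise orthogonal, the proof of Theorem 1.2.1 is that of [BKR01].
- Kawamata [Kaw02] restricts the support of a kernel by using that it commutes with canonical bundles. Arinkin–Fedorov [AF16] use group actions for a similar purpose. We apply this idea to $L_\Psi$.
- Theorem 1.3.1 uses the construction of Artin–Zhang [AZ94], with Calabi–Yau duality in place of their ampleness hypothesis.
- The differential form in Section 4.2 is of the kind studied in [BF03, KM09].
- The obstruction in Section 5.3 follows the use of Grothendieck groups in [DITV15].

For context on Theorem 1.4.1, Dao [Dao10] found a non-terminal threefold with a crepant resolution but no noncommutative one. Toda–Uehara [TU10] constructed tilting generators for contractions with two-dimensional fibres under an additional vanishing hypothesis.

### 1.6. Running assumptions and notation

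We work over $\mathbb C$, and functors between derived categories are derived. The projections from $Y\times S$ are $p$ and $q$. A *family over $S$* is a $G$-equivariant perfect complex on $Y\times S$ whose support is proper over $S$. We write $\Phi_{\mathcal E}(F)=p_*(\mathcal E\otimes q^*F)$.

An *integral autoequivalence* is one given by a kernel that is invertible under convolution, where the kernel and its inverse have proper support over both factors. We use that $D(Y)$ is indecomposable [BKR01, Lemma 4.2].

## 2. Families and autoequivalences

In this section we show that an autoequivalence fixing $M$ constrains the set of pairs of points whose objects are not orthogonal.

### 2.1. The complex of morphisms

For families $A,B$ over $S$, put
$$\mathcal Hom_S(A,B)=q_*(A^\vee\otimes B)^G .$$
This is a perfect complex on $S$, and its formation commutes with base change.

Let $M$ be a moduli variety. Stability gives
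$$\operatorname{Hom}^{<0}(\mathcal E_m,\mathcal E_{m'})=0,\qquad \operatorname{Hom}(\mathcal E_m,\mathcal E_{m'})=\begin{cases}\mathbb C& m=m',\\0&m\neq m'.\end{cases}\tag{2.1}$$
Since $M$ is a subscheme of a fine moduli space, the Kodaira–Spencer map
$$T_mM\longrightarrow\operatorname{Hom}^1(\mathcal E_m,\mathcal E_m)\tag{2.2}$$
is injective. These are the only properties of the moduli problem used to prove smoothness and equivalence.

Let $\mathcal E_1,\mathcal E_2$ be the two pullbacks of $\mathcal E$ to $Y\times M\times M$, and set
$$\mathcal Q=\mathcal Hom_{M\times M}(\mathcal E_1,\mathcal E_2),\qquad\Sigma=\operatorname{Supp}\mathcal Q .$$
The fibre of $\mathcal Q$ at $(m,m')$ is $\mathbf R\!\operatorname{Hom}(\mathcal E_m,\mathcal E_{m'})$. In particular, $\Sigma\subseteq M\times_ZM$.

### 2.2. The line bundle of an autoequivalence

Let $\Psi$ be an integral autoequivalence. Pulling back its kernel gives an autoequivalence $\Psi_S$ of the category of families over $S$. It commutes with base change and with tensoring by $q^*F$, for $F$ perfect on $S$. Since
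$$\operatorname{Hom}(F,\mathcal Hom_S(A,B))=\operatorname{Hom}(A\otimes q^*F,B),$$
the Yoneda lemma gives
$$\mathcal Hom_S(\Psi_SA,\Psi_SB)\cong\mathcal Hom_S(A,B).\tag{2.3}$$

**Lemma 2.2.1.** *If $\Psi$ fixes $M$, then $\Psi_M\mathcal E\cong\mathcal E\otimes q^*L_\Psi$ for a line bundle $L_\Psi$ on $M$.*

*Proof.* By (2.1), the complex $\mathcal Hom_M(\mathcal E,\Psi_M\mathcal E)$ is locally a complex of vector bundles in non-negative degrees. Its first differential has one-dimensional kernel at every closed point. As $M$ is reduced, the zeroth cohomology sheaf $L_\Psi$ is a line bundle whose formation commutes with base change. The evaluation map $\mathcal E\otimes q^*L_\Psi\to\Psi_M\mathcal E$ is nonzero on every fibre. By (2.1) it is an isomorphism on every fibre, and hence an isomorphism. $\square$

**Remark 2.2.2.** For a proper curve $C\subseteq M$, define real numbers $\beta_\sigma\cdot C$ and $\ell_\sigma\cdot C$ by
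$$(\beta_\sigma+\sqrt{-1}\,\ell_\sigma)\cdot C=\frac{Z_\sigma(\Phi_{\mathcal E}(\mathcal O_C))}{-Z_\sigma(\mathbf v)} .$$
Then $\ell_\sigma$ is the nef class of [BCZ17]. By Lemma 2.2.1,
$$[\Psi\Phi_{\mathcal E}(\mathcal O_C)]=[\Phi_{\mathcal E}(\mathcal O_C)]+(L_\Psi\cdot C)\,\mathbf v.$$
The stability condition $\Psi\sigma$ has central charge $Z_\sigma\circ\Psi^{-1}$. Therefore $\ell_{\Psi\sigma}=\ell_\sigma$ and $\beta_{\Psi\sigma}=\beta_\sigma+L_\Psi$.

### 2.3. A bound on the support

**Proposition 2.3.1.** *Suppose that $\Psi$ fixes $M$ and that $L=L_\Psi$ is semiample, with contraction $g\colon M\to M_0$ over $Z$. Then*
$$\dim\Sigma\le\dim M\times_{M_0}M.$$

*Proof.* Write $L_1,L_2$ for the pullbacks of $L$ to $M\times M$. Lemma 2.2.1 and (2.3) give
$$\mathcal Q\cong\mathcal Q\otimes L_1^{-1}\otimes L_2 .$$

Let $\Gamma$ be the normalisation of a proper irreducible curve in $\Sigma$. Every fibre of $\mathcal Q|_\Gamma$ is nonzero, so some cohomology sheaf of $\mathcal Q|_\Gamma$ has positive rank. That sheaf is unchanged by tensoring with $L_1^{-1}\otimes L_2$. Comparing degrees yields
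$$\deg_\Gamma L_1=\deg_\Gamma L_2.\tag{2.4}$$

Let $T=(g\times g)(\Sigma)$, a closed subset of $M_0\times_ZM_0$. We claim that both projections $T\to M_0$ have finite fibres. Otherwise some proper curve in $T$ is contracted by one projection and not by the other. It is dominated by a proper curve in $\Sigma$. On that curve one of $L_1,L_2$ has degree zero and the other has positive degree, contradicting (2.4).

Now let $\Sigma'$ be an irreducible component of $\Sigma$, and let $T'\subseteq T$ be its image, of dimension $t$. The two images $A_1,A_2\subseteq M_0$ of $T'$ also have dimension $t$. Let $d_i$ be the dimension of the fibre of $g$ over a general point of $A_i$. Then $t+2d_i\le\dim M\times_{M_0}M$ for $i=1,2$. It follows that
$$\dim\Sigma'\le t+d_1+d_2\le\dim M\times_{M_0}M.\qquad\square$$

## 3. The equivalence

This section completes the proof of the main result.

### 3.1. The intersection theorem

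We need two consequences of the intersection theorem in commutative algebra, due to Bridgeland–Maciocia; see [BKR01, Corollaries 5.2 and 5.3].

**Theorem 3.1.1.** *Let $S$ be a variety and let $K$ be a nonzero perfect complex on $S$.*

(i) *If $K$ has Tor-amplitude in an interval of length $s$, then $\operatorname{Supp}K$ has codimension at most $s$.*

(ii) *Suppose that $K$ is supported at a closed point $x$, has Tor-amplitude in $[-\dim S,0]$, and satisfies $H^0(K)\cong\mathcal O_x$. Then $S$ is smooth at $x$ and $K\cong\mathcal O_x$.*

### 3.2. Proof of the main result

*Proof of Theorem 1.2.1.* Write $\Phi=\Phi_{\mathcal E}$. We proceed in three steps.

*Step 1: orthogonality.* By (2.1) and Serre duality, the restriction of $\mathcal Q$ to the complement of the diagonal has Tor-amplitude in $[1,n-1]$. If this restriction were nonzero, Theorem 3.1.1(i) would give $\dim\Sigma\ge2n-(n-2)=n+2$. Proposition 2.3.1 gives $\dim\Sigma\le n+1$. Hence $\Sigma$ is the diagonal.

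*Step 2: smoothness.* Fix $m\in M$ and put $K=(\mathcal Q|_{\{m\}\times M})^\vee$. This complex is supported at $m$ and has Tor-amplitude in $[-n,0]$. For every sheaf $F$ of finite length on $M$, there is a natural isomorphism
$$\operatorname{Hom}(H^0(K),F)=\operatorname{Hom}(K,F)\cong\operatorname{Hom}(\mathcal E_m,\Phi F).\tag{3.1}$$
Taking $F=\mathcal O_m$ shows that $H^0(K)$ is nonzero and cyclic.

Suppose that $H^0(K)\not\cong\mathcal O_m$. Then $H^0(K)$ surjects onto $\mathcal O_\xi$ for a subscheme $\xi$ of length two supported at $m$. By (3.1), the identity of $\mathcal E_m$ lifts along $\Phi(\mathcal O_\xi)\to\mathcal E_m$. The Kodaira–Spencer class of $\xi$ therefore vanishes, contradicting the injectivity of (2.2).

Thus $H^0(K)\cong\mathcal O_m$. By Theorem 3.1.1(ii), $M$ is smooth at $m$ and $K\cong\mathcal O_m$.

*Step 3: equivalence.* Since $M$ is smooth and the support of $\mathcal E$ is proper over both factors, $\Phi$ has adjoints
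$$\Phi^L(B)=q_*(\mathcal E^\vee\otimes p^*B)^G[n],\qquad\Phi^R(B)=\Phi^L(B)\otimes\omega_M .$$
By duality, $\Phi^L\Phi(\mathcal O_m)\cong K\cong\mathcal O_m$. The counit $\Phi^L\Phi(\mathcal O_m)\to\mathcal O_m$ is nonzero, so it is an isomorphism. Skyscraper sheaves form a spanning class, so $\Phi$ is fully faithful [Bri99, Theorem 2.3].

The two adjoints have the same kernel. Hence the left and right orthogonals of the image of $\Phi$ coincide. Since $D(Y)$ is indecomposable, $\Phi$ is an equivalence. It follows that $\Phi^L\cong\Phi^R$, and so $\omega_M\cong\mathcal O_M$.

Finally, $\dim\operatorname{Hom}^1(\mathcal E_m,\mathcal E_m)=n$ for every $m$. The moduli space thus has the same tangent spaces along $M$ as the smooth closed subscheme $M$ itself. Therefore $M$ is open in it. $\square$

*Proof of Corollary 1.2.2.* If $L_\Psi$ is ample, then $g$ is finite and Theorem 1.2.1 applies. Conversely, suppose that (i) holds and let $L$ be ample on $M$. Then $\Psi=\Phi\circ(-\otimes L)\circ\Phi^{-1}$ fixes $M$ and has $L_\Psi=L$. $\square$

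## 4. Crepant birational models

Throughout this section, $Y/G\to Z$ is birational.

### 4.1. Recognising a section ring

*Proof of Theorem 1.3.1.* By Kawamata–Viehweg vanishing, $H^i(M,L^k)=0$ for $i>0$ and $k\ge0$. Given an equivalence $\Phi$, we may therefore take $E=\Phi(\mathcal O_M)$ and $\Psi=\Phi\circ(-\otimes L)\circ\Phi^{-1}$.

For the converse, put $E_j=\Psi^jE$ for $j\in\mathbb Z$, and put $S=\bigoplus_{k\ge0}H^0(M,L^k)$.

*Step 1: a functor to $M$.* Take the standard $R$-linear dg enhancement of $D(Y)$. Let $\mathcal B$ be the dg category with object set $\mathbb Z$ and
$$\mathcal B(i,j)=\begin{cases}\mathbf R\!\operatorname{Hom}(E_i,E_j)&i\le j,\\0&i>j.\end{cases}$$
By (i) and (ii), $\mathcal B$ is quasi-equivalent to the $R$-linear category with morphism spaces $S_{j-i}$. Its derived category of right modules is thus the derived category of graded $S$-modules. The object $i$ corresponds to degree $-i$, and the module represented by $j$ is $S(j)$.

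Send $B\in D(Y)$ to the module $i\mapsto\mathbf R\!\operatorname{Hom}(E_i,B)$, and then sheafify on $M=\operatorname{Proj}S$. This defines an $R$-linear functor with a dg lift,
$$\Theta\colon D(Y)\longrightarrow\mathbb D(\operatorname{Qcoh}M).$$
The natural map from $S(j)$ to the module attached to $E_j$ is a quasi-isomorphism in degrees at least $-j$. Hence $\Theta(E_j)\cong L^j$, and
$$\Theta\colon\mathbf R\!\operatorname{Hom}(E_i,E_j)\longrightarrow\mathbf R\!\operatorname{Hom}(L^i,L^j)\tag{4.1}$$
is an isomorphism for $i\le j$.

*Step 2: duality.* The relative dualising complex of $Y\to Z$ is equivariantly trivial. By Grothendieck duality, composition followed by a trace map $\mathbf R\!\operatorname{Hom}(B,B)\to R$ induces an isomorphism
$$\mathbf R\!\operatorname{Hom}(A,B)\cong\mathbf R\!\operatorname{Hom}_R(\mathbf R\!\operatorname{Hom}(B,A),R)\tag{4.2}$$
for all $A,B\in D(Y)$.

We have $\mathbf R\!\operatorname{Hom}(E_j,E_j)=R$. Taking $A=B=E_j$ in (4.2) shows that the trace map of $E_j$ is an isomorphism. Consequently the composition pairing
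$$\mathbf R\!\operatorname{Hom}(E_i,E_j)\otimes_R\mathbf R\!\operatorname{Hom}(E_j,E_i)\longrightarrow\mathbf R\!\operatorname{Hom}(E_j,E_j)=R$$
identifies the first factor with the derived dual of the second. The same holds for the line bundles $L^j$, because $M\to Z$ is crepant.

The functor $\Theta$ respects composition. For $i>j$ it is an isomorphism on the second factor and on the target, by Step 1. Hence (4.1) is an isomorphism for all $i$ and $j$.

*Step 3: generation.* The powers of $L$ generate $D(M)$. So $\Theta$ restricts to an equivalence from the thick subcategory $\mathcal A\subseteq D(Y)$ generated by the $E_j$ onto $D(M)$. Its inverse extends to quasi-coherent complexes, where it has a right adjoint $\rho$.

For $B\in D(Y)$, each complex $\mathbf R\!\operatorname{Hom}(L^j,\rho B)=\mathbf R\!\operatorname{Hom}(E_j,B)$ has bounded, finitely generated cohomology over $R$. Embed $M$ in a projective space over $R$ by a power of $L$. Beilinson's resolution of the diagonal then shows that $\rho B\in D(M)$. Thus $\mathcal A$ is right admissible in $D(Y)$.

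By (4.2), the left and right orthogonals of $\mathcal A$ agree. Indecomposability gives $\mathcal A=D(Y)$. $\square$

### 4.2. The volume form on a moduli variety

Let $M$ be a moduli variety that is birational to $Z$. Write $\Omega_M^n$ for the $n$-th exterior power of its sheaf of Kähler differentials.

**Lemma 4.2.1.** *There is a section $\eta\in H^0(M,\Omega^n_M)$ that agrees generically with $\Omega$.*

*Proof.* Consider the component $\mathcal E\to\mathcal E\otimes q^*\Omega^1_M[1]$ of the Atiyah class. Its $n$-th power, followed by exterior multiplication, gives an element of
$$H^n\big(M,\mathcal Hom_M(\mathcal E,\mathcal E)\otimes\Omega_M^n\big).$$
The form $\Omega$ and relative duality give a trace map $\mathcal Hom_M(\mathcal E,\mathcal E)\to\mathcal O_M[-n]$. Applying it produces $\eta\in H^0(M,\Omega^n_M)$. At a smooth point of $M$, the value of $\eta$ on $n$ tangent vectors is, up to a nonzero constant, the trace of the antisymmetrised Yoneda product of their Kodaira–Spencer classes.

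Let $U\subseteq Z$ be the smooth locus. Since $\Omega$ vanishes nowhere on $Y$, the map $Y\to Z$ is étale over $U$. It is therefore a $G$-torsor there. An object supported over a point of $U$ and satisfying (2.1) is a shift of the structure sheaf of that orbit. By (2.1), only one such shift occurs in the family. So $M\to Z$ is bijective over $U$, and hence an isomorphism over $U$.

At a point $m$ over $U$, the map (2.2) is an isomorphism, and the Yoneda algebra of $\mathcal E_m$ is the exterior algebra on $T_mM$. Hence $\eta$ vanishes nowhere on $U$. Since $Z$ is normal, $\eta/\Omega$ is a unit of $R$. Dividing $\eta$ by this unit proves the lemma. $\square$

*Proof of Theorem 1.3.2.* For (i), let $\mu\colon\widetilde M\to M$ be a resolution on which a given crepant divisor $D$ appears. The form $\mu^*\eta=\Omega$ does not vanish at a general point of $D$. The differential of $\mu$ is therefore injective there, so $D$ is not contracted.

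For (ii), let $N$ be the normalisation of $M$, and let $x\in N$ lie on no divisor of positive discrepancy. Near $x$, the form $\Omega$ has no zeros or poles in codimension one. It therefore generates the reflexive hull of $\Omega^n_N$. By Lemma 4.2.1 it lies in the image of $\Omega_N^n$. So $\Omega^n_N$ modulo torsion is invertible near $x$, which means that the Nash blow-up of $N$ is an isomorphism there. By Nobile's theorem [Nob75], a complex variety whose Nash blow-up is an isomorphism is smooth. $\square$

## 5. On a flop admitting no tilting object

This section proves Theorem 1.4.1. The contraction has a fibre that is a cone over an elliptic curve, and this curve makes the Grothendieck group too large.

### 5.1. The construction

Give $\mathbb P^4$ homogeneous coordinates $(x,a)$, where $x$ is a scalar and
$$a=\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}$$
is a $2\times2$ matrix. Write $a^\#$ for the adjugate of $a$. Give $\mathbb A^4$ coordinates consisting of two column vectors, $u=(u_1,u_2)$ and $w=(w_1,w_2)$.

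Let $Q(a)$ be a general quadratic form. Define $X\subset\mathbb P^4\times\mathbb A^4$ by
$$\det a=u_1x^2,\qquad au=xw,\qquad a^\#w=u_1x\,u,\qquad Q(a)=u_2x^2.\tag{5.1}$$
Let $C=\{\det a=Q(a)=0\}\subset\mathbb P^3$. This is a smooth curve of genus one.

**Lemma 5.1.1.** *The scheme $X$ is a smooth connected fourfold with trivial canonical bundle. The divisor $D=\{x=0\}$ is the total space of a rank two vector bundle on $C$.*

*Proof.* On the chart $x=1$, the equations express $u$ and $w$ in terms of $a$, and the third equation follows from the first two. So this chart is $\mathbb A^4$.

Setting $x=0$ gives $[a]\in C$, $u\in\ker a$ and $w\in\ker a^\#$. As $a$ has rank one, $D$ is a rank two vector bundle on $C$.

Put $t=u_1x$. There are identities
$$a^\#(au-xw)+x(a^\#w-tu)=(\det a-xt)\,u,$$
$$a(a^\#w-tu)+t(au-xw)=(\det a-xt)\,w .$$
Where an entry of $a$ is invertible, these identities make one component of each of the two vector equations in (5.1) redundant. Near $D$, the scheme $X$ is therefore cut out of an eightfold by four equations. Its intersection with $x=0$ is a smooth threefold. Hence $X$ is smooth of dimension four along $D$, and $X$ is the closure of the chart $x=1$.

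It remains to check that the standard volume form of this chart has order zero along $D$. Work where $\alpha=1$. Choose local coordinates $(s,\det a,Q)$ on $\mathbb P^3$ near a point of $C$. Then $(x,s,u_2,w_1)$ are local coordinates on $X$ along $D$. Up to units, the volume form is
$$x^{-5}\,dx\wedge ds\wedge d(\det a)\wedge dQ=x^{-1}\,dx\wedge ds\wedge du_1\wedge du_2 .$$
We have $u_1=xw_1-\beta u_2$. Modulo $dx$, $ds$ and $du_2$, the form $d\beta$ is a multiple of $x^2\,du_1$. Modulo the same forms, $du_1$ is therefore a unit times $x\,dw_1$. This cancels the pole. $\square$

### 5.2. The contraction

Let $h\colon X\to\mathbb A^4$ be the projection.

**Lemma 5.2.1.** *The union of the positive-dimensional fibres of $h$ has dimension two. The fibre $F=h^{-1}(0)$ is the projective cone over $C$.*

*Proof.* The second claim is immediate from (5.1). Let $o\in\mathbb P^4$ be the vertex $a=0$ of this cone.

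For fixed $(u,w)\neq0$, the two vector equations are linear in $(x,a)$. Let $\Pi\subset\mathbb P^4$ be the linear space that they define.

First suppose that $(u_1,w)\ne0$. Then $o\notin\Pi$, and we claim that $\dim\Pi\le1$.

- If $u$ and $w$ are both nonzero, the solutions with $x=0$ are the matrices that kill $u$ and have image in $\mathbb Cw$. They form a one-dimensional vector space.
- If one of $u,w$ is zero, the equations force $x=0$ and impose two independent conditions on $a$.

This proves the claim. The fibre of $h$ can thus have positive dimension only if $\Pi$ is a line on which $Q(a)=u_2x^2$. Since $o\notin\Pi$, quadratic forms in $a$ restrict onto all quadratic forms on such a line. So this is a condition of codimension three on $Q$. Counting dimensions in the incidence variety shows that, for general $Q$, it holds on a subset of $\mathbb A^4$ of dimension at most one.

Now suppose that $(u_1,w)=0$ and $u_2\ne0$. These points form a curve in $\mathbb A^4$. Here $\Pi$ is a plane through $o$, and $o$ does not satisfy $Q(a)=u_2x^2$. So the fibre has dimension at most one. $\square$

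Let
$$X\xrightarrow{\ f\ }Z\longrightarrow\mathbb A^4$$
be the Stein factorisation of $h$. By Lemma 5.2.1, $f$ is a small projective resolution. Since $K_X$ is trivial, $Z$ is Gorenstein and terminal.

The proof of Lemma 5.2.1 shows that $\deg h\le2$. The degree is not one, because a smooth variety has no nontrivial small resolution. So $Z$ is a normal double cover of $\mathbb A^4$, and in particular a hypersurface.

The covering involution $\iota$ acts as $-1$ on the class group of $Z$. Therefore $\iota\circ f\colon X\to Z$ is the flop of $f$. This proves Theorem 1.4.1(i).

### 5.3. The Grothendieck group

Let $A$ be the local ring of $Z$ at the point $f(F)$, and put $X_A=X\times_Z\operatorname{Spec}A$. Let $V\subset X_A$ be the complement of the exceptional locus. We identify $V$ with its image in $\operatorname{Spec}A$.

**Proposition 5.3.1.** *The group $K_0(V)$ is not finitely generated.*

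*Proof.* Let $\widetilde F$ be the blow-up of $F$ at its vertex. Write $\nu\colon\widetilde F\to X_A$ for the natural map and $\pi\colon\widetilde F\to C$ for the ruling. Consider
$$r=\pi_*\nu^*\colon K_0(X_A)_{\mathbb Q}\longrightarrow K_0(C)_{\mathbb Q}.$$

For $c\in C$, let $D_c$ be the fibre of $D\to C$ over $c$. The pullback of the Cartier divisor $D$ to $\widetilde F$ is a section of $\pi$. Hence $r[\mathcal O_{D_c}]=[\mathcal O_c]$. Since $\operatorname{Pic}(C)_{\mathbb Q}$ is uncountable, the image of $r$ has infinite dimension.

The kernel of the surjection $K_0(X_A)\to K_0(V)$ is generated by the restrictions of the classes $[\mathcal O_W]$, where $W\subset X$ runs over the subvarieties of the exceptional locus. Only finitely many such $W$ have codimension two. For all the others, $\operatorname{ch}(\mathcal O_W)$ lies in codimension at least three, so its pullback to the surface $\widetilde F$ vanishes. These classes are killed by $r$.

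Thus $K_0(V)_{\mathbb Q}$ surjects onto the quotient of the image of $r$ by a finite-dimensional subspace. $\square$

*Proof of Theorem 1.4.1(ii) and (iii).* An algebra $\Lambda$ that is finite over $A$ is semilocal, so $K_0(\operatorname{proj}\Lambda)$ is finitely generated.

A tilting object on $X$ would give such an algebra with $K_0(\operatorname{proj}\Lambda)\cong K_0(X_A)$. This group surjects onto $K_0(V)$, contradicting Proposition 5.3.1. This proves (ii).

A noncommutative crepant resolution of $Z$ would localise to an algebra $\Lambda=\operatorname{End}_A(N)$, where $N$ is a nonzero reflexive $A$-module and $\Lambda$ is Cohen–Macaulay of finite global dimension. On the regular scheme $V$, the algebra $\Lambda$ is locally free. Hence so is $N$, by Auslander–Goldman [AG60, Theorem 4.4].

Restriction to $V$, followed by Morita equivalence, now gives an exact and essentially surjective functor $\operatorname{mod}\Lambda\to\operatorname{Coh}V$. So $K_0(V)$ is a quotient of $K_0(\operatorname{mod}\Lambda)=K_0(\operatorname{proj}\Lambda)$. This again contradicts Proposition 5.3.1, and proves (iii). $\square$

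## References

[AF16] D. Arinkin and R. Fedorov, *Partial Fourier–Mukai transform for integrable systems with applications to Hitchin fibration*, Duke Math. J. 165 (2016).

[AG60] M. Auslander and O. Goldman, *Maximal orders*, Trans. Amer. Math. Soc. 97 (1960).

[AZ94] M. Artin and J. J. Zhang, *Noncommutative projective schemes*, Adv. Math. 109 (1994).

[BCZ17] A. Bayer, A. Craw and Z. Zhang, *Nef divisors for moduli spaces of complexes with compact support*, Selecta Math. 23 (2017).

[BF03] R.-O. Buchweitz and H. Flenner, *A semiregularity map for modules and applications to deformations*, Compositio Math. 137 (2003).

[BKR01] T. Bridgeland, A. King and M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. 14 (2001).

[BO02] A. Bondal and D. Orlov, *Derived categories of coherent sheaves*, Proceedings of the ICM, Beijing, 2002.

[Bri99] T. Bridgeland, *Equivalences of triangulated categories and Fourier–Mukai transforms*, Bull. London Math. Soc. 31 (1999).

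[Bri02] T. Bridgeland, *Flops and derived categories*, Invent. Math. 147 (2002).

[CI04] A. Craw and A. Ishii, *Flops of $G$-Hilb and equivalences of derived categories by variation of GIT quotient*, Duke Math. J. 124 (2004).

[Dao10] H. Dao, *Remarks on non-commutative crepant resolutions of complete intersections*, Adv. Math. 224 (2010).

[DITV15] H. Dao, O. Iyama, R. Takahashi and C. Vial, *Non-commutative resolutions and Grothendieck groups*, J. Noncommut. Geom. 9 (2015).

[DWZ26] W. Donovan, C. Wang and N. Zhang, *D-equivalence conjecture for hyperkähler varieties of generalized Kummer type*, arXiv:2611.04118.

[Kaw02] Y. Kawamata, *D-equivalence and K-equivalence*, J. Differential Geom. 61 (2002).

[KM09] A. Kuznetsov and D. Markushevich, *Symplectic structures on moduli spaces of sheaves via the Atiyah class*, J. Geom. Phys. 59 (2009).

[Nob75] A. Nobile, *Some properties of the Nash blowing-up*, Pacific J. Math. 60 (1975).

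[Roof26] *A classification of simple K-equivalences by roof type*, arXiv:2612.40882.

[TU10] Y. Toda and H. Uehara, *Tilting generators via ample line bundles*, Adv. Math. 223 (2010).

[VdB04] M. Van den Bergh, *Three-dimensional flops and noncommutative rings*, Duke Math. J. 122 (2004).

[Yam22] R. Yamagishi, *Moduli of $G$-constellations and crepant resolutions II: the Craw–Ishii conjecture*, arXiv:2209.11901.
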